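\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cpl}{\mathrm{Cpl}}
\newcommand{\cplbc}{\mathrm{Cpl}_{bc}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cconv}{\overline{\mathrm{conv}}\,}
\newcommand{\W}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The closure of biadapted Monge mappings}
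\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 28A33, 28D05, 60B10}
\keywords{bicausal optimal transport, Monge maps, adapted weak topology, isomorphisms of filtrations}

\begin{abstract}
Beiglb\"ock, Pammer and Schrott proved that bicausal couplings of two discrete-time processes can be approximated by biadapted mappings when all transition probabilities are atomless. We determine the closure of the biadapted Monge couplings for arbitrary marginals, on a finite or infinite time horizon. From this we obtain necessary and sufficient conditions for denseness and for equality of the Monge and Kantorovich values. On a finite horizon we also characterize denseness in the adapted weak topology, and the validity of Pratelli's theorem on costs that may be infinite. The latter fails for every pair of absolutely continuous marginals with at least two time steps.
\end{abstract}

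\maketitle

\section{Introduction}

We ask for which laws of stochastic processes the bicausal Kantorovich problem is the relaxation of the corresponding Monge problem, and what the relaxation is in the remaining cases. The classical situation serves as a guide.

\subsection{Classical Monge and Kantorovich transport}

Let $\mu,\nu$ be probabilities on $\R^N$ and let $\cpl(\mu,\nu)$ be the set of their couplings. A Borel map $T$ with $T_*\mu=\nu$ induces the Monge coupling $(\id,T)_*\mu$. Three well-known facts compare Monge couplings with general ones.

If $\mu$ and $\nu$ are atomless, the couplings induced by bijections are weakly dense in $\cpl(\mu,\nu)$, see \cite{Br66,Ga99,Am03}. If $\mu$ is atomless, a theorem of Pratelli \cite{Pr07} says that the Monge and Kantorovich values agree for every continuous cost with values in $[0,\infty]$. Finally, if both measures are uniform on $k\ge2$ points, denseness fails but the values still agree: by the Birkhoff--von Neumann theorem every coupling is a mixture of permutations.

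\subsection{Transport between laws of stochastic processes}

Now regard $\mu$ and $\nu$ as laws of processes $x=(x_t)_{t=1}^N$ and $y=(y_t)_{t=1}^N$. Write $x_{1:t}=(x_1,\dots,x_t)$, let $\mu_{1:t}$ be its law, and let $\mu^{x_{1:t-1}}$ be the conditional law of $x_t$ given $x_{1:t-1}$.

A Borel map $T$ is \emph{adapted} if for each $t$ its first $t$ components are a function $T_{1:t}$ of $x_{1:t}$. It is \emph{biadapted} if it also has an adapted inverse. We put
\[
\Bi(\mu,\nu):=\{(\id,T)_*\mu \mid T\text{ biadapted},\ T_*\mu=\nu\}.
\]
A coupling is \emph{bicausal} if for each $t$ the conditional law of $(x_t,y_t)$ given $(x_{1:t-1},y_{1:t-1})$ almost surely lies in $\cpl(\mu^{x_{1:t-1}},\nu^{y_{1:t-1}})$. This is equivalent to the usual definition by \cite[Proposition 5.1]{BBLZ}. The set $\cplbc(\mu,\nu)$ of such couplings contains $\Bi(\mu,\nu)$ and $\mu\otimes\nu$. The Monge and Kantorovich values of a cost $c$ are
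\[
M(c):=\inf_{\pi\in\Bi(\mu,\nu)}\int c\,d\pi,\qquad K(c):=\inf_{\pi\in\cplbc(\mu,\nu)}\int c\,d\pi,
\]
where $\inf\emptyset=\infty$. Our starting point is the following result.

\begin{theorem}[{Beiglb\"ock, Pammer, Schrott \cite[Theorems 1.4 and 3.11]{BPS}}]\label{thm:BPS}
Suppose that all the measures $\mu^{x_{1:t-1}}$ and $\nu^{y_{1:t-1}}$ are atomless, as can be arranged if $\mu$ and $\nu$ are absolutely continuous. Then $\Bi(\mu,\nu)$ is weakly dense in $\cplbc(\mu,\nu)$, and $M(c)=K(c)$ for bounded continuous $c$.
\end{theorem}

This hypothesis is not necessary. The exact conditions are expressed through the following notion.

\begin{definition}
For $k\in\N$, a probability is \emph{$k$-uniform} if it is the uniform distribution on a set of $k$ points. It is \emph{$\infty$-uniform} if it is atomless. We say that $\mu$ has \emph{signature} $(k_t)_t$, where $k_t\in\N\cup\{\infty\}$, if for each $t$ the measure $\mu^{x_{1:t-1}}$ is $k_t$-uniform for $\mu$-almost every $x$.
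\end{definition}

\begin{theorem}\label{thm:main}
Let $\mu,\nu\in\prob(\R^N)$ be arbitrary.
\begin{enumerate}[(a)]
\item $M(c)=K(c)$ for all bounded continuous $c$ if and only if $\mu$ and $\nu$ have a common signature.
\item $\Bi(\mu,\nu)$ is weakly dense in $\cplbc(\mu,\nu)$ if and only if they have a common signature whose first entry different from $1$, if there is one, is $\infty$.
\item $\Bi(\mu,\nu)$ is dense in $\cplbc(\mu,\nu)$ for the adapted weak topology if and only if they have a common signature with all entries in $\{1,\infty\}$.
\item $M(c)=K(c)$ for all continuous $c:\R^N\times\R^N\to[0,\infty]$ if and only if they have a common signature with at most one entry $\infty$.
\end{enumerate}
\end{theorem}

In (c), a coupling is viewed as the law of the process $(x_t,y_t)_t$. The topology is finer than the weak one and is recalled in Section~\ref{sec:proofmain}.

Theorem~\ref{thm:BPS} concerns the signature $(\infty,\dots,\infty)$. For this signature, (c) strengthens its conclusion, while (d) shows that Pratelli's theorem has no adapted counterpart once $N\ge2$. Simple random walks with atomless initial laws have signature $(\infty,2,\dots,2)$, so (b) applies to them although all their later transitions are atomic.

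We derive Theorem~\ref{thm:main} from a description of the closure of $\Bi(\mu,\nu)$ that needs no assumption at all. Define \emph{types} $\tau_t^\mu(x_{1:t})$ and \emph{labels} $\ell^\mu_t(x_{1:t})$ backwards in time. The type $\tau^\mu_N$ is constant. Given $\tau_t^\mu$, let $m_t^\mu(x_{1:t})$ be the mass that the conditional law of $x_t$ given $(x_{1:t-1},\tau_t^\mu)$ assigns to the observed point $x_t$, and set
\begin{equation}\label{eq:types}
\ell_t^\mu:=(\tau^\mu_t,m^\mu_t),\qquad \tau^\mu_{t-1}:=\mathrm{Law}_\mu(\ell^\mu_t\mid x_{1:t-1}).
\end{equation}
Thus $\tau_t^\mu$ takes values in a Polish space $\mathcal T_t$ that does not depend on $\mu$: the space $\mathcal T_N$ is a point and $\mathcal T_{t-1}=\prob(\mathcal T_t\times[0,1])$. We say that a coupling \emph{splits no atoms} if, for each $t$ and each atom $a$ of $\mu_{1:t}$, the variable $y_{1:t}$ is almost surely constant on $\{x_{1:t}=a\}$.

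\begin{theorem}\label{thm:closureintro}
Let $\mu,\nu\in\prob(\R^N)$ be arbitrary, and let $\mathcal L$ be the set of $\pi\in\cplbc(\mu,\nu)$ under which $\ell_t^\mu(x_{1:t})=\ell_t^\nu(y_{1:t})$ almost surely for all $t$. The weak closure of $\Bi(\mu,\nu)$ consists of the elements of $\mathcal L$ that split no atoms. Its closed convex hull is $\mathcal L$. In particular
\[
M(c)=\inf_{\pi\in\mathcal L}\int c\,d\pi\qquad\text{for all bounded continuous }c.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item If $\mu$ and $\nu$ have finite $p$-th moments, weak and $\W_p$-convergence agree on $\cpl(\mu,\nu)$. The formula for $M(c)$ then also holds for $c(x,y)=|x-y|^p$. Without moments it can fail, see Example~\ref{ex:cauchy}.
\item Theorem~\ref{thm:main}(a)--(c) and Theorem~\ref{thm:closureintro} are proved for uncountable Polish state spaces. Parts (a) and (b) are also proved for $N=\infty$. So is the description of the closure (Theorem~\ref{thm:closure}), but there the labels come from an existence argument rather than from \eqref{eq:types}.
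\item Bicausal couplings may also be induced by adapted maps that are not injective. Theorem~\ref{thm:noninj} gives the counterparts of (a) and (b) for this larger class.
\end{enumerate}
\end{remark}

\subsection{Related literature}

The closest work is \cite{BPS}, which also shows by an example that atomless first marginals do not suffice for denseness. Our proof of the sufficiency in Theorem~\ref{thm:main}(c) uses an idea of that paper, namely to hide auxiliary uniform variables in the fine structure of the marginals. Beiglb\"ock and Lacker \cite{BL} treat causal couplings, for which an atomless first step is enough. In continuous time, Cont and Lim \cite{CL} prove denseness of bicausal Monge couplings between laws of certain stochastic differential equations, building on \'Emery \cite{Em05}. We do not consider continuous time.

Up to null sets, a biadapted map is an isomorphism of filtrations. Finite filtrations were classified by Rokhlin \cite{Ro57} and Guseva \cite{Gu65}; see Vershik's survey \cite[Section 2]{Ve17}. The type $\tau_0^\mu$ is a form of their complete invariant, and filtrations with a signature are the homogeneous filtrations of that theory. For finite $N$ we therefore claim no novelty for the criterion $\tau_0^\mu=\tau_0^\nu$ for the existence of a biadapted map, or for the normal form below. Our contribution is to identify which couplings such maps approximate. To do so we combine the Birkhoff--von Neumann theorem with purification on atomless spaces in the spirit of \cite{DWW}.

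\subsection*{Organization of the paper}
Section~\ref{sec:static} contains the results on a single time step. In Section~\ref{sec:time} we construct the labels, determine the closure and prove Theorem~\ref{thm:main}. We then treat non-injective maps and give examples. A lemma on null sets is proved in the appendix.

\subsection*{Notation}
From now on $N\in\N\cup\{\infty\}$ unless stated otherwise, and $t$ runs through the positive integers not exceeding $N$. The spaces $X_t,Y_t$ are uncountable and Polish, $X=\prod_tX_t$, $Y=\prod_tY_t$, and $\mu\in\prob(X)$, $\nu\in\prob(Y)$. We write $X_{1:t}=X_1\times\dots\times X_t$, which is a point for $t=0$, and $\pi_{1:t}$ for the law of $(x_{1:t},y_{1:t})$ under $\pi$. All maps are Borel. Closures and closed convex hulls $\cconv$ refer to the weak topology.

Let $I=[0,1)$, let $\lambda=\lambda_\infty$ be Lebesgue measure on $I$, and let $\lambda_k$ be the uniform law on $I_k=\{0,\frac1k,\dots,\frac{k-1}k\}$. With $1/\infty=0$, a probability $\alpha$ is $k$-uniform exactly if $\alpha(\{x\})=1/k$ for $\alpha$-almost every $x$. The quantile function of $\beta\in\prob(\R)$ is $q_\beta(v)=\inf\{r\mid\beta((-\infty,r])>v\}$.

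\section{The static case}\label{sec:static}

\subsection{Couplings with fixed marginals}

We begin with two standard facts.

\begin{lemma}\label{lem:top}
Let $\alpha,\beta$ be probabilities on Polish spaces $Z,Z'$.
\begin{enumerate}[(i)]
\item We have $\gamma_n\to\gamma$ in $\cpl(\alpha,\beta)$ if and only if $\int F(z)G(z')\,d\gamma_n\to\int F(z)G(z')\,d\gamma$ for all bounded Borel $F,G$. It suffices to check convergence of the masses of the sets in a $\pi$-system that generates the Borel sets of $Z\times Z'$.
\item If $f,g$ map $Z,Z'$ into the same standard Borel space, the couplings with $f(z)=g(z')$ almost surely form a closed convex set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For necessity, approximate $F$ in $L^1(\alpha)$ and $G$ in $L^1(\beta)$ by continuous functions with the same bounds. The error is uniform on $\cpl(\alpha,\beta)$. Conversely, $\cpl(\alpha,\beta)$ is compact, and by the first part every limit point of $(\gamma_n)$ agrees with $\gamma$ on rectangles. The same argument applies to any generating $\pi$-system consisting of rectangles, which is the only case we use.

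(ii) The condition says that $\gamma(\{f\in B\}\times\{g\notin B\})=0$ for all Borel $B$.
\end{proof}

In particular the topology of $\cpl(\alpha,\beta)$ depends only on the Borel structures, and we may use it on standard Borel spaces.

\begin{lemma}\label{lem:unif}
Let $w,x$ be random elements of standard Borel spaces, and suppose that the conditional law $\kappa^w$ of $x$ given $w$ is $k(w)$-uniform. Then there is $\xi=\xi(w,x)\in I$ with conditional law $\lambda_{k(w)}$ given $w$, such that $x$ is almost surely a function of $(w,\xi)$.
\end{lemma}

\begin{proof}
After a Borel embedding we may assume that $x$ is real. Put $\xi=\kappa^w((-\infty,x))$. This variable has the required law, and $x=q_{\kappa^w}(\xi)$ almost surely.
\end{proof}

\subsection{Approximation in one step}

The next proposition is the induction step in our approximation results. The variables $z,z'$ stand for the two pasts, and $u,u'$ for the new coordinates.

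\begin{prop}\label{prop:step}
Let $Z,Z'$ be standard Borel spaces, let $k:Z\to\N\cup\{\infty\}$, and let $(z,u,z',u')$ be a random element of $Z\times I\times Z'\times I$. Suppose that, given $(z,z')$, both $u$ and $u'$ have law $\lambda_{k(z)}$. Denote the laws of $z$, $z'$, $(z,z')$ by $\zeta$, $\zeta'$, $\sigma$, and assume:
\begin{enumerate}[(A)]
\item there are maps $R_n:Z\to Z'$ with $(R_n)_*\zeta=\zeta'$ and $\sigma_n:=(\id,R_n)_*\zeta\to\sigma$;
\item if $a$ is an atom of $\zeta$ with $k(a)<\infty$, then $u'$ is almost surely a function of $u$ on $\{z=a\}$.
\end{enumerate}
Then there are maps $S_n:Z\times I\to I$ such that each $S_n^z=S_n(z,\cdot)$ is a bijection of $I$ preserving $\lambda_{k(z)}$, and
\begin{equation}\label{eq:step}
\E[F(z,u)\,G(R_nz,S_n^zu)]\to\E[F(z,u)\,G(z',u')]
\end{equation}
for all bounded Borel $F,G$.
\end{prop}

\begin{proof}
Take refining sequences $(\mathcal A_r)$, $(\mathcal B_r)$ of countable Borel partitions of $Z$, $Z'$ that generate the Borel sets. Arrange that $k$ is constant on the cells of $\mathcal A_1$ and that each atom of $\zeta$ is a cell of $\mathcal A_1$. Let $\mathcal C_r$ be the partition of $I$ into dyadic intervals of length $2^{-r}$.

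Fix $n,r$ and cells $A\in\mathcal A_r$, $B\in\mathcal B_r$, and let $j$ be the value of $k$ on $A$. Let $\gamma_{A,B}\in\cpl(\lambda_j,\lambda_j)$ be the law of $(u,u')$ given $(z,z')\in A\times B$. If this event is null, let $\gamma_{A,B}$ be the diagonal coupling. We define bijections $S^z_{n,r}$ for $z\in H:=A\cap R_n^{-1}(B)$ such that
\begin{equation}\label{eq:cells}
\int_H\lambda_j\big(C\cap(S_{n,r}^z)^{-1}(D)\big)\,d\zeta(z)=\sigma_n(A\times B)\,\gamma_{A,B}(C\times D)\qquad(C,D\in\mathcal C_r).
\end{equation}

If $j=\infty$, cut each $C$ into half-open intervals $C_D$ of length $\gamma_{A,B}(C\times D)$, and cut each $D$ into half-open intervals $D_C$ of the same lengths. For all $z\in H$ use the map that translates each $C_D$ onto $D_C$.

If $j<\infty$, we extend permutations of $I_j$ by the identity on $I\setminus I_j$. When $A$ is an atom, (B) shows that $\gamma_{A,B}$ is induced by a permutation, and we use this permutation. Otherwise $H$ contains no atom. By the Birkhoff--von Neumann theorem, $\gamma_{A,B}=\sum_sw_s(\id,s)_*\lambda_j$ is a mixture of permutations $s$. Partition $H$ into Borel sets $H_s$ with $\zeta(H_s)=w_s\zeta(H)$, and use $s$ on $H_s$. In all cases \eqref{eq:cells} holds.

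By \eqref{eq:cells}, the masses that the laws of $(z,u,R_nz,S^z_{n,r}u)$ and $(z,u,z',u')$ give to the cells $A\times C\times B\times D$ have $\ell^1$-distance
\[
\eps_{n,r}=\sum_{A,B}|\sigma_n(A\times B)-\sigma(A\times B)|.
\]
For fixed $r$ this tends to $0$, by Lemma~\ref{lem:top} and Scheff\'e's lemma. Choose $r(n)\to\infty$ with $\eps_{n,r(n)}\to0$ and put $S_n=S_{n,r(n)}$. Then \eqref{eq:step} holds whenever, for some $r$, the functions $F$ and $G$ are constant on the cells $A\times C$ and $B\times D$ of level $r$.

For general $F,G$, decompose $F=\sum_jF1_{\{k=j\}}$. The tails of this sum contribute uniformly little, so we may assume that $F$ vanishes outside $\{k=j\}$. On the event $\{k(z)=j\}$ the law of $(z,u)$ is bounded by $\zeta\otimes\lambda_j$, and the laws of $(z',u')$ and $(R_nz,S_n^zu)$ are bounded by $\zeta'\otimes\lambda_j$. It remains to approximate $F$ and $G$, in $L^1$ of these two measures, by uniformly bounded functions that are constant on cells.
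\end{proof}

\subsection{Infinite costs and indivisible atoms}

We need a version of Pratelli's theorem \cite{Pr07} for bijections. The proof uses the extreme point argument from Lindenstrauss's proof of Lyapunov's theorem \cite{Li66}.

\begin{lemma}\label{lem:pratelli}
Let $\alpha,\beta$ be atomless probabilities on Polish spaces $Z,Z'$. Let $V:Z\times Z'\to[0,\infty]$ be continuous, $\gamma\in\cpl(\alpha,\beta)$ and $\eps>0$. Then there is $\gamma'\in\cpl(\alpha,\beta)$ with $\int V\,d\gamma'\le\int V\,d\gamma+\eps$ under which each coordinate is almost surely a function of the other.
\end{lemma}

\begin{proof}
We may assume $\int V\,d\gamma<\infty$. Otherwise any isomorphism of the two atomless spaces will do \cite[Theorem 17.41]{Ke95}. Cover $\{V<\infty\}$ by countably many open rectangles $A_n\times B_n$ on which $V$ is finite and oscillates by at most $\eps$. Partition $\{V<\infty\}$ into Borel sets $D_n\subseteq A_n\times B_n$ and put $p_n=\gamma(D_n)$, so that $\sum_n p_n=1$.

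Consider the sequences $(g_n)$ in $L^\infty(\alpha)$ with $0\le g_n\le1_{A_n}$, $\sum_n g_n\le1$ and $\int g_n\,d\alpha=p_n$. They form a convex set that is compact in the product of the weak$^*$ topologies. It contains the densities of the first marginals of the measures $\gamma|_{D_n}$. Let $(g_n)$ be an extreme point, and note that $\sum_n g_n=1$ almost everywhere.

If the $g_n$ are not all indicators, there are $n\ne m$, $\delta>0$ and a set $E$ of positive measure on which $g_n,g_m\ge\delta$. Split $E$ into two sets $E_\pm$ of equal measure. Adding $\pm\delta(1_{E_+}-1_{E_-})$ to $g_n$ and subtracting it from $g_m$ contradicts extremality. Hence there are disjoint sets $A_n'\subseteq A_n$ with $\alpha(A_n')=p_n$. In the same way there are disjoint $B_n'\subseteq B_n$ with $\beta(B_n')=p_n$. Let $\gamma'$ be induced by measure-preserving isomorphisms $A_n'\to B_n'$ modulo null sets. Then
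\[
\int V\,d\gamma'\le\sum_{n:\,p_n>0}p_n\sup_{A_n\times B_n}V\le\int V\,d\gamma+\eps.\qedhere
\]
\end{proof}

The last lemma is needed only for non-injective maps. Write $\alpha\succeq\beta$ if $\beta$ is a Dirac measure, or $\alpha$ is atomless, or $\alpha$ is $k$-uniform for some finite $k$ and all values of $\beta$ are multiples of $1/k$.

\begin{lemma}\label{lem:divide}
Suppose that $\alpha\not\succeq\beta$, and let $i$ be an atom of $\alpha$ of maximal mass $a$. Then there are Borel sets $E\not\ni i$ and $B$ with $\alpha(E)<\beta(B)<\alpha(E)+a$.
\end{lemma}

\begin{proof}
Assume that there are no such sets. As $\beta$ is not a Dirac measure, it takes a value in $(0,1)$. Let $b$ be any such value. Up to a null set, partition the complement of $i$ into finitely many sets, each of which is an atom of mass $a$ or has mass in $(0,a)$. List the atoms of mass $a$ first, and let $0=s_0<\dots<s_r=1-a$ be the partial sums of the masses.

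No $s_j$ lies in $(b-a,b)$. Since $s_0<b$ and $s_r>b-a$, there is $j\geq1$ with $s_{j-1}\le b-a$ and $s_j\ge b$. The $j$-th set is then an atom of mass $a$, and so are its predecessors. This forces $b=ja$. If some set in the list had mass $e<a$, its union with the first $j-1$ atoms would have mass $b-a+e\in(b-a,b)$, which is excluded. So $\alpha$ is $1/a$-uniform and every value of $\beta$ is a multiple of $a$, a contradiction.
\end{proof}

\section{The time dependent case}\label{sec:time}

\subsection{Biadapted mappings and bicausal couplings}

Biadapted maps are required to be bijections everywhere. The following lemma, proved in the appendix, allows us to ignore null sets.

\begin{lemma}\label{lem:null}
A coupling $\pi\in\cpl(\mu,\nu)$ belongs to $\Bi(\mu,\nu)$ if and only if, for every $t$, the variables $x_{1:t}$ and $y_{1:t}$ generate the same $\sigma$-algebra up to $\pi$-null sets.
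\end{lemma}

Let $\Ad(\mu,\nu)\supseteq\Bi(\mu,\nu)$ be the set of bicausal couplings that are induced by adapted maps. Bicausality is expressed by the equations
\[
\int F(x_{1:t-1})G(y_{1:t-1})\Big(h(x_t)-\int h\,d\mu^{x_{1:t-1}}\Big)\,d\pi=0
\]
for bounded Borel $F,G,h$, together with their mirror images. So $\cplbc(\mu,\nu)$ is convex and compact by Lemma~\ref{lem:top}. By the Hahn--Banach theorem, $M(c)=K(c)$ holds for all bounded continuous $c$ if and only if $\cconv\Bi(\mu,\nu)=\cplbc(\mu,\nu)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item No element of $\overline{\Ad(\mu,\nu)}$ splits atoms.
\item Let $\mathcal M$ stand for $\Bi$ or $\Ad$. Regard $\lambda\otimes\mu$ and $\lambda\otimes\nu$ as laws of processes with an additional time $0$. If $\lambda^2\otimes\pi$ lies in the closure of $\mathcal M(\lambda\otimes\mu,\lambda\otimes\nu)$, then $\pi\in\cconv\mathcal M(\mu,\nu)$.
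\end{enumerate}
\end{lemma}

\begin{proof}
(i) The property says that $\pi(x_{1:t}=a,\ y_{1:t}\in B)\in\{0,\mu_{1:t}(\{a\})\}$ for all $t$, $a$ and Borel $B$. It holds on $\Ad(\mu,\nu)$, and passes to limits by Lemma~\ref{lem:top}.

(ii) Let $(w,x)\mapsto(T_0(w),T^w(x))$ induce an element of $\mathcal M(\lambda\otimes\mu,\lambda\otimes\nu)$. The maps $T^w$ are adapted, and biadapted if $\mathcal M=\Bi$. The conditional law of $(x,y)$ given the coordinates at time $0$ is $(\id,T^w)_*\mu$. By bicausality it lies in $\cplbc(\mu,\nu)$ for almost every $w$. So the law of $(x,y)$ is a mixture of elements of $\mathcal M(\mu,\nu)$, and belongs to their closed convex hull. Now pass to the limit.
\end{proof}

\subsection{Labellings and a normal form}

\begin{definition}
A \emph{labelling} of $(\mu,\nu)$ consists of maps $f_t:X_{1:t}\to L_t$ and $g_t:Y_{1:t}\to L_t$ into standard Borel spaces, kernels $Q_t$ from $L_{1:t-1}$ to $L_t$, and maps $k_t:L_{1:t}\to\N\cup\{\infty\}$. We require that for every $t$, under $\mu$,
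\begin{enumerate}[(L1)]
\item the conditional law of $f_t$ given $x_{1:t-1}$ is $Q_t^{f_{1:t-1}}$,
\item the conditional law of $x_t$ given $(x_{1:t-1},f_t)$ is $k_t(f_{1:t})$-uniform,
\end{enumerate}
and that the same holds for $\nu,y,g$ with the same $Q_t$ and $k_t$. A coupling \emph{preserves} the labelling if $f_t(x_{1:t})=g_t(y_{1:t})$ almost surely for all $t$.
\end{definition}

A common signature is the same thing as a labelling in which each $L_t$ is a point. To find labellings in general we use two operations. For a map $h$ from $X_{1:t}$ to a standard Borel space, let $p^\mu[h](x_{1:t-1})$ be the conditional law of $h$ given $x_{1:t-1}$. Let $m^\mu[h](x_{1:t})$ be the mass of the point $x_t$ under the conditional law of $x_t$ given $(x_{1:t-1},h)$. Both are Borel functions, unique up to $\mu$-null sets.

\begin{lemma}\label{lem:inv}
Let $\pi\in\Bi(\mu,\nu)$ and suppose that $h(x_{1:t})=h'(y_{1:t})$ holds $\pi$-almost surely. Then $p^\mu[h]=p^\nu[h']$ and $m^\mu[h]=m^\nu[h']$ hold $\pi$-almost surely.
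\end{lemma}

\begin{proof}
The first identity holds because $\sigma(x_{1:t-1})=\sigma(y_{1:t-1})$ up to null sets. Likewise $\mathcal G:=\sigma(x_{1:t-1},h)$ equals $\sigma(y_{1:t-1},h')$. Let $\kappa$ be the conditional law of $x_{1:t}$ given $\mathcal G$, so that $m^\mu[h]=\kappa(\{x_{1:t}\})$. If $\pi$ is induced by $T$, the conditional law of $y_{1:t}$ is $(T_{1:t})_*\kappa$. Since $T_{1:t}$ is injective, this law gives the point $y_{1:t}$ the same mass.
\end{proof}

\begin{prop}\label{prop:labels}
\begin{enumerate}[(i)]
\item Let $N<\infty$. Under every element of $\Bi(\mu,\nu)$ we have $\ell_t^\mu=\ell_t^\nu$ almost surely for all $t$. If $\tau_0^\mu=\tau_0^\nu$, then $f_t=\ell_t^\mu$ and $g_t=\ell_t^\nu$ define a labelling.
\item Let $N\le\infty$. If $\Bi(\mu,\nu)\ne\emptyset$, there is a labelling that is preserved by all its elements.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $m_t^\mu=m^\mu[\tau_t^\mu]$ and $\tau^\mu_{t-1}=p^\mu[\ell_t^\mu]$. So the first claim follows from Lemma~\ref{lem:inv} by backward induction.

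Condition (L1) holds with $Q_t=\tau_{t-1}$, which is a component of $\ell_{t-1}$ for $t\ge2$ and the common constant $\tau_0$ for $t=1$. In particular $\ell_{1:t}$ has the same law under $\mu$ and $\nu$. Let $\rho$ be the conditional law of $m_t$ given $(\ell_{1:t-1},\tau_t)$ under this common law. By (L1), $\rho$ is also the conditional law of $m_t$ given $(x_{1:t-1},\tau_t)$.

Let $\kappa$ be the conditional law of $x_t$ given $(x_{1:t-1},\tau_t)$. Conditioning further on $m_t=r$ amounts to conditioning $\kappa$ on the set of points of $\kappa$-mass $r$. The result is atomless if $r=0$, and uniform on $\rho(\{r\})/r$ points if $r>0$. This number is a function of $\ell_{1:t}$, and we get the same function for $\nu$. Hence (L2) holds.

(ii) Let $\mathcal I$ be the set of biadapted maps pushing $\mu$ to $\nu$, and fix $U\in\mathcal I$. Call a map $h$ on $X_{1:t}$ \emph{invariant} if $h\circ T_{1:t}^{-1}=h\circ U_{1:t}^{-1}$ holds $\nu$-almost surely for each $T\in\mathcal I$. The Borel sets with invariant indicator form a $\sigma$-algebra. Since $L^1(\mu)$ is separable, this $\sigma$-algebra is generated up to null sets by a sequence of its members. Let $f_t:X_{1:t}\to\{0,1\}^\N$ list their indicators, and put $g_t=f_t\circ U_{1:t}^{-1}$.

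Then $f_t=g_t$ almost surely under every element of $\Bi(\mu,\nu)$. Moreover, every invariant map from $X_{1:t}$ to a standard Borel space is almost surely a function of $f_t$. By Lemma~\ref{lem:inv}, for every $T\in\mathcal I$,
\[
p^\mu[f_t]\circ T_{1:t-1}^{-1}=p^\nu[g_t],\qquad m^\mu[f_t]\circ T_{1:t}^{-1}=m^\nu[g_t]\qquad\nu\text{-a.s.}
\]
So $p^\mu[f_t]$ and $m^\mu[f_t]$ are invariant. We may therefore write $p^\mu[f_t]=Q_t^{f_{t-1}}$ and $m^\mu[f_t]=r_t(f_t)$, where $Q_1$ is constant. Taking $T=U$ gives $p^\nu[g_t]=Q_t^{g_{t-1}}$ and $m^\nu[g_t]=r_t(g_t)$. This proves (L1). It also shows that, under the conditional law in (L2), almost every point has the same mass $r_t$. So (L2) holds with $k_t=1/r_t$.
\end{proof}

Given a labelling, put $\Omega_t=L_t\times I$ and $\Omega=\prod_t\Omega_t$. Let $P$ be the law of the process $(\ell_t,\xi_t)_t$ on $\Omega$ whose transition probabilities are
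\begin{equation}\label{eq:normal}
Q_t^{\ell_{1:t-1}}(d\ell_t)\,\lambda_{k_t(\ell_{1:t})}(d\xi_t).
\end{equation}

\begin{prop}\label{prop:normal}
There are biadapted maps $\Phi:X\to\Omega$ and $\Psi:Y\to\Omega$ with $\Phi_*\mu=\Psi_*\nu=P$, whose $L_t$-components are almost surely $f_t$ and $g_t$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:unif} to $w=(x_{1:t-1},f_t)$ and $x_t$, and call the result $\xi_t$. The conditional law of $(f_t,\xi_t)$ given $x_{1:t-1}$ is \eqref{eq:normal}, so the process $(f_t,\xi_t)_t$ has law $P$. By induction it generates the same filtration as $x$, up to null sets. Lemma~\ref{lem:null} yields $\Phi$. The map $\Psi$ is obtained in the same way.
\end{proof}

By Lemma~\ref{lem:top}, $\pi\mapsto(\Phi\times\Psi)_*\pi$ is an affine homeomorphism from $\cpl(\mu,\nu)$ onto $\cpl(P,P)$. It respects bicausality, the classes $\Bi$ and $\Ad$, and the splitting of atoms. We call it the passage to \emph{normal form}.

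\subsection{The closure of biadapted mappings}

\begin{theorem}\label{thm:closure}
Let $N\le\infty$ and $\pi\in\cpl(\mu,\nu)$.
\begin{enumerate}[(i)]
\item $\pi\in\overline{\Bi(\mu,\nu)}$ if and only if $\pi$ is bicausal, preserves some labelling and splits no atoms.
\item $\pi\in\cconv\Bi(\mu,\nu)$ if and only if $\pi$ is bicausal and preserves some labelling.
\end{enumerate}
If $\Bi(\mu,\nu)\neq\emptyset$, the labelling of Proposition~\ref{prop:labels}(ii) can be used for all $\pi$.
\end{theorem}

\begin{proof}
Necessity and the last sentence follow from Proposition~\ref{prop:labels}(ii), Lemma~\ref{lem:top}(ii) and Lemma~\ref{lem:basic}(i).

For sufficiency in (i), pass to normal form. Then $\pi$ is the law of a pair $((\ell,\xi),(\ell,\eta))$ of processes with law $P$ and common labels. Let $\mathcal G_t$ be the set of biadapted bijections of $\Omega_{1:t}$ that preserve $P_{1:t}$ and leave all label coordinates unchanged. We show by induction that $\pi_{1:t}$ is a limit of couplings induced by elements of $\mathcal G_t$. For $t=0$ there is nothing to prove.

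Let $R_n\in\mathcal G_{t-1}$ approximate $\pi_{1:t-1}$. We apply Proposition~\ref{prop:step} with $Z=Z'=\Omega_{1:t-1}\times L_t$ and
\[
z=(\ell_{1:t},\xi_{1:t-1}),\quad z'=(\ell_{1:t},\eta_{1:t-1}),\quad u=\xi_t,\quad u'=\eta_t,\quad k(z)=k_t(\ell_{1:t}).
\]
By bicausality, both $(\ell_t,\xi_t)$ and $(\ell_t,\eta_t)$ have the conditional law \eqref{eq:normal} given the joint past. Hence $u$ and $u'$ have law $\lambda_{k(z)}$ given $(z,z')$.

Extend $R_n$ to $Z$ by the identity on $L_t$. Since $R_n$ fixes the labels, the extension preserves $\zeta=\zeta'$ and $k$. Let $A,B\subseteq\Omega_{1:t-1}$ and $C,D\subseteq L_t$ be Borel. The masses of $(A\times C)\times(B\times D)$ under $\sigma_n$ and $\sigma$ are the integrals of
\[
(\omega,\omega')\mapsto1_A(\omega)\,Q_t^{\ell_{1:t-1}(\omega)}(C\cap D)\,1_B(\omega')
\]
with respect to $(\id,R_n)_*P_{1:t-1}$ and $\pi_{1:t-1}$. So (A) follows from Lemma~\ref{lem:top}. If $a$ is an atom of $\zeta$ with $k(a)<\infty$, then each $(a,v)$ with $v\in I_{k(a)}$ is an atom of $P_{1:t}$. These atoms are not split, which gives (B).

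The maps $(z,u)\mapsto(R_nz,S_n^zu)$ provided by Proposition~\ref{prop:step} belong to $\mathcal G_t$. By \eqref{eq:step} and Lemma~\ref{lem:top}, their couplings converge to $\pi_{1:t}$. This completes the induction, and proves (i) for finite $N$.

Let $N=\infty$. An element of $\mathcal G_t$, extended by the identity at all later times, preserves $P$, because \eqref{eq:normal} depends on the past only through the labels. Since the weak topology is generated by the marginals $\pi_{1:t}$, (i) follows again.

For (ii), add a time $0$ with a constant label and $k_0=\infty$. This gives a labelling of $(\lambda\otimes\mu,\lambda\otimes\nu)$ that is preserved by the bicausal coupling $\lambda^2\otimes\pi$. There are no atoms to split, so (i) and Lemma~\ref{lem:basic}(ii) apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closureintro}]
By Proposition~\ref{prop:labels}(i) and Lemma~\ref{lem:top}(ii), $\mathcal L$ is a closed convex set containing $\Bi(\mu,\nu)$. If $\mathcal L\ne\emptyset$, then $\ell_1^\mu$ and $\ell_1^\nu$ have the same law, that is, $\tau_0^\mu=\tau_0^\nu$. In this case the labels \eqref{eq:types} form a labelling, and Theorem~\ref{thm:closure} applies.
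\end{proof}

\subsection{Denseness and equality of the values}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b), for $N\le\infty$]
If there is a common signature, every coupling preserves the labelling with constant labels. Theorem~\ref{thm:closure}(ii) then gives $\cconv\Bi(\mu,\nu)=\cplbc(\mu,\nu)$.

Conversely, suppose that $\mu\otimes\nu\in\cconv\Bi(\mu,\nu)$. Lemma~\ref{lem:inv} for constant $h$ and Lemma~\ref{lem:top}(ii) yield
\[
\mu^{x_{1:t-1}}(\{x_t\})=\nu^{y_{1:t-1}}(\{y_t\})\qquad\mu\otimes\nu\text{-a.s.}
\]
The two sides are independent, so both equal the same constant almost surely. This constant is $1/k_t$ for a common signature $(k_t)_t$, which proves (a).

In (b) we may now assume a common signature. By Theorem~\ref{thm:closure}(i), denseness holds exactly if no bicausal coupling splits atoms. The measure $\mu_{1:t}$ has atoms only if $k_1,\dots,k_t$ are all finite, and then $\mu_{1:t}$ and $\nu_{1:t}$ are uniform on $k_1\cdots k_t$ points. If this number is always $1$, no coupling splits atoms. If it exceeds $1$ for some $t$, then $\mu\otimes\nu$ splits an atom.
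\end{proof}

For the rest of this subsection let $N<\infty$. Choose bounded compatible metrics $d_t$ on $X_t\times Y_t$ and put $d=\sum_td_t$. The adapted weak topology on $\prob(X\times Y)$, see \cite{BBBE}, is induced by
\[
\AW(\pi,\pi')=\inf_{\chi\in\cplbc(\pi,\pi')}\int d\;d\chi .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Suppose that $\Bi(\mu,\nu)$ is $\AW$-dense. By (b) there is a common signature. Assume that $1<k_t<\infty$ for some $t$. Let $\mathcal K\subseteq\prob(X_t\times Y_t)$ be the closed set of measures supported on at most $k_t$ points. The transition probabilities at time $t$ of any $\pi'\in\Bi(\mu,\nu)$ lie in $\mathcal K$. Those of $\mu\otimes\nu$ charge $k_t^2$ points, and so have positive $\W_1$-distance from $\mathcal K$. Conditioning a bicausal coupling $\chi$ on the past at time $t-1$ gives
\[
\AW(\mu\otimes\nu,\pi')\ge\int\mathrm{dist}_{\W_1}\big(\mu^{x_{1:t-1}}\otimes\nu^{y_{1:t-1}},\mathcal K\big)\,d(\mu\otimes\nu)>0.
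\]
This bound does not depend on $\pi'$, a contradiction.

Conversely, let all $k_t\in\{1,\infty\}$. Let $(x,y)$ have a bicausal law $\pi$, and let $\xi=\Phi(x)$, $\eta=\Psi(y)$ be the normal forms. Both have law $P=\bigotimes_t\lambda_{k_t}$. Let $w$ have law $P$ and be independent of $(x,y)$, and put $\mathcal H_t=\sigma(\xi_{1:t},\eta_{1:t},w_{1:t})$. By bicausality, $\xi_t$ is independent of $\mathcal H_{t-1}$.

If $k_t=1$, put $\xi_t^n=0$. If $k_t=\infty$, put $r=2^{-n}\lfloor2^n\xi_t\rfloor$. The conditional law of $(\xi_t,\eta_t,w_t)$ given $\mathcal H_{t-1}\vee\sigma(r)$ is atomless. By Lemma~\ref{lem:unif} there is a uniform variable $v$, independent of $\mathcal H_{t-1}\vee\sigma(r)$, with $\mathcal H_t=\mathcal H_{t-1}\vee\sigma(r,v)$ up to null sets. Put $\xi^n_t=r+2^{-n}v$. Then $\xi^n$ has law $P$, generates the filtration $(\mathcal H_t)$, and satisfies $|\xi^n_t-\xi_t|\le2^{-n}$. Construct $\eta^n$ in the same way.

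The processes $x^n=\Phi^{-1}(\xi^n)$ and $y^n=\Psi^{-1}(\eta^n)$ both generate $(\mathcal H_t)$. By Lemma~\ref{lem:null} their joint law $\pi_n$ lies in $\Bi(\mu,\nu)$. The joint law of $(x,y)$ and $(x^n,y^n)$ belongs to $\cplbc(\pi,\pi_n)$. Indeed, the joint filtration $(\mathcal H_t)$ is the natural filtration of $(x^n,y^n)$, and it enlarges that of $(x,y)$ only by independent variables. Finally, $\xi^n\to\xi$ and all these variables have the same law, so Lusin's theorem gives $x^n\to x$ in probability. Likewise $y^n\to y$. Hence $\AW(\pi,\pi_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
By (a) we may assume a common signature. Let $\xi=\Phi(x)$ and $\eta=\Psi(y)$ be the normal forms. As the state space is $\R$, we can take $\xi_t=\mu^{x_{1:t-1}}((-\infty,x_t))$ almost surely, and similarly for $\eta_t$.

\emph{No infinite entry.} The set $\Bi(\mu,\nu)$ is finite. By (a), every bicausal coupling is a convex combination of its elements. So $M(c)=K(c)$ for every $c\ge0$.

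\emph{One infinite entry, $k_s=\infty$.} Write a path in normal form as $(i,u,j)\in J^-\times I\times J^+$, where $J^-=\prod_{t<s}I_{k_t}$ and $J^+=\prod_{t>s}I_{k_t}$. Let $G^\pm$ be the finite set of biadapted bijections of $J^\pm$. Define
\begin{align*}
V_{i,i'}(u,u')&=\min_{g\in G^+}\frac1{|J^+|}\sum_{j\in J^+}c\big(\Phi^{-1}(i,u,j),\Psi^{-1}(i',u',g(j))\big),\\
W(i,i')&=\inf_{\gamma\in\cpl(\lambda,\lambda)}\int V_{i,i'}\,d\gamma .
\end{align*}
Under a bicausal coupling, the conditional law of $(j,j')$ given $(i,u,i',u')$ is bicausal. By the previous case it is a mixture of couplings induced by $G^+$. The conditional law of $(u,u')$ given $(i,i')$ lies in $\cpl(\lambda,\lambda)$, and the law of $(i,i')$ is a mixture of couplings induced by $G^-$. Therefore
\[
K(c)\ge\min_{h\in G^-}\frac1{|J^-|}\sum_{i\in J^-}W(i,h(i)).
\]

By \cite[Theorem 13.11]{Ke95} there is a Polish topology on $I$, with the usual Borel sets, in which the finitely many maps $\Phi^{-1}(i,\cdot,j)$ and $\Psi^{-1}(i,\cdot,j)$ are continuous. In this topology each $V_{i,i'}$ is continuous. Take a minimizer $h$ and $\eps>0$. Lemmas~\ref{lem:pratelli} and~\ref{lem:null} give $\lambda$-preserving bijections $S_i$ with $\int V_{i,h(i)}(u,S_iu)\,du\le W(i,h(i))+\eps$. Let $g_{i,u}\in G^+$ be the first minimizer, in a fixed enumeration, in the definition of $V_{i,h(i)}(u,S_iu)$. The map $(i,u,j)\mapsto(h(i),S_iu,g_{i,u}(j))$ induces an element of $\Bi(P,P)$ of cost at most $K(c)+\eps$.

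\emph{Two infinite entries, $k_s=k_t=\infty$ with $s<t$.} We construct $c$ with $K(c)<\infty=M(c)$. Let $\varphi(v)=2v\bmod1$. Let $\pi$ be the coupling under which $\xi_s=\varphi(\eta_s)$ and $\xi_r=\eta_r$ for $r\ne s$. It is bicausal, since $\varphi$ preserves $\lambda$. With $z=x_{1:t-1}$ and $z'=y_{1:t-1}$, put
\[
a(z)=q_{\mu^z}(\xi_s),\qquad b(z')=q_{\nu^{z'}}(\varphi(\eta_s)).
\]
These functions are almost surely finite. Up to null sets we have $x_t\neq a(z)$, $y_t\ne b(z')$ and
\begin{equation}\label{eq:events}
\{x_t<a(z)\}=\{\xi_t<\xi_s\},\qquad\{y_t<b(z')\}=\{\eta_t<\varphi(\eta_s)\}.
\end{equation}
By Lusin's theorem there are compact sets $C,C'$ with $\mu_{1:t-1}(C)>1/2$ and $\nu_{1:t-1}(C')>1/2$ on which $a$ and $b$, respectively, are finite and continuous. The set
\[
F=\{(x,y)\mid z\in C,\ z'\in C',\ (x_t-a(z))(y_t-b(z'))\le0\}
\]
is closed, and $\pi(F)=0$ by \eqref{eq:events}. Choose $r_n\downarrow0$ with $\pi(\mathrm{dist}(\cdot,F)<r_n)\le2^{-n}$ and set
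\[
c=\sum_n\big(1-\mathrm{dist}(\cdot,F)/r_n\big)^+.
\]
This cost is continuous with values in $[0,\infty]$, it is infinite on $F$, and $\int c\,d\pi\le1$.

Let $\rho$ be any bicausal coupling of finite cost, so that $\rho(F)=0$. On the event $\{z\in C,z'\in C'\}$, which has positive probability, the two events in \eqref{eq:events} coincide almost surely. Taking conditional probabilities given $(z,z')$ shows that $\xi_s=\varphi(\eta_s)$ there. Hence $\rho(\xi_s=\varphi(\eta_s))>0$.

This is impossible if $\rho\in\Ad(\mu,\nu)$. In that case, given the joint past at time $s-1$, we have $\eta_s=g(\xi_s)$ for a map $g$ with $g_*\lambda=\lambda$. On the set $H=\{v\mid\varphi(g(v))=v\}$, the value $g(v)$ is $v/2$ or $(v+1)/2$. So $g(H)$ is a Borel set of measure $\lambda(H)/2$, and
\[
\lambda(H)\le\lambda\big(g^{-1}(g(H))\big)=\lambda(H)/2.
\]
Thus $\lambda(H)=0$. We conclude that $M(c)=\infty$.
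\end{proof}

\subsection{Mappings that need not be injective}

Let $N\le\infty$ again, and recall the relation $\succeq$ defined before Lemma~\ref{lem:divide}.

\begin{theorem}\label{thm:noninj}
We have $\cconv\Ad(\mu,\nu)=\cplbc(\mu,\nu)$ if and only if, for every $t$,
\begin{equation}\label{eq:D}
\mu^{x_{1:t-1}}\succeq\nu^{y_{1:t-1}}\qquad\mu\otimes\nu\text{-a.s.}
\end{equation}
The set $\Ad(\mu,\nu)$ is dense in $\cplbc(\mu,\nu)$ if and only if, in addition, for every $t$ the measure $\mu_{1:t}$ is atomless or $\nu_{1:t}$ is a Dirac measure.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:top} we may assume $X_t=Y_t=[0,1]$. We write $z=x_{1:t-1}$ and $z'=y_{1:t-1}$.

\emph{Sufficiency.} Assume both conditions and let $\pi$ be bicausal. We approximate $\pi_{1:t}$ by induction on $t$. Let $R_n$ induce elements of $\Ad(\mu_{1:t-1},\nu_{1:t-1})$ that converge to $\pi_{1:t-1}$.

Suppose first that $\nu^{z'}=\delta_{\psi(z')}$ almost surely. Then we append $y_t=\psi(R_nz)$. For these couplings and for $\pi$, the expectation of $F(z,x_t)G(z',y_t)$ equals that of $\big(\int F(z,\cdot)\,d\mu^z\big)G(z',\psi(z'))$. So convergence follows from Lemma~\ref{lem:top}.

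Otherwise, \eqref{eq:D} and Fubini's theorem show that $\mu^z$ is $k(z)$-uniform for a Borel function $k$ and almost every $z$. They also show that, if $j<\infty$ and $\{k=j\}$ has positive measure, then almost every $\nu^{z'}$ takes values in $\frac1j\mathbb Z$. Hence, under any coupling, $q_{\nu^{z'}}$ almost surely pushes $\lambda_{k(z)}$ to $\nu^{z'}$.

Let $u=u(z,x_t)$ be given by Lemma~\ref{lem:unif}. By bicausality and the transfer theorem \cite[Theorem 6.10]{Ka02}, an extension of $(X\times Y,\pi)$ carries a variable $u'$ with $y_t=q_{\nu^{z'}}(u')$ and conditional law $\lambda_{k(z)}$ given $(z,z')$. Since $\nu_{1:t}$ is not a Dirac measure, $\mu_{1:t}$ is atomless. So condition (B) of Proposition~\ref{prop:step} is void. That proposition provides maps $S_n$, and we append
\[
y_t=q_{\nu^{R_nz}}\big(S_n^z\,u(z,x_t)\big).
\]
This pushes $\mu^z$ to $\nu^{R_nz}$, so the resulting couplings lie in $\Ad(\mu_{1:t},\nu_{1:t})$. They converge to $\pi_{1:t}$ by \eqref{eq:step}.

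If $N=\infty$, the same formulas with $S_n^z=\id$ extend these maps to all later times. This proves denseness. If only \eqref{eq:D} holds, apply the above to $\lambda\otimes\mu$ and $\lambda\otimes\nu$ and use Lemma~\ref{lem:basic}(ii).

\emph{Necessity.} The additional condition is necessary by Lemma~\ref{lem:basic}(i), applied to $\mu\otimes\nu$. Suppose that \eqref{eq:D} fails at time $t$. If $\mu^z$ has atoms, let $i(z)$ be its leftmost atom of maximal mass and $a(z)$ this mass. These functions are Borel by the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke95}. Write $E_z=E\setminus\{i(z)\}$.

The inequalities in Lemma~\ref{lem:divide} are strict, so the two sets there can be taken of the form $E_z$ and $B$, with $E,B$ in a fixed countable algebra generating the Borel sets. Hence there are $E$, $B$ and rationals $b_1\le b_2$, $\delta>0$ for which both sets
\begin{align*}
A&=\{z\mid\mu^z(E_z)+\delta\le b_1,\ b_2+\delta\le\mu^z(E_z)+a(z)\},\\
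A'&=\{z'\mid b_1\le\nu^{z'}(B)\le b_2\}
\end{align*}
have positive measure. Put
\[
H=\{x_t\in E_z,\ y_t\notin B\}\cup\{x_t\notin E_z\cup\{i(z)\},\ y_t\in B\},\qquad
\Lambda(\pi)=\int1_A(z)1_{A'}(z')(1_H-\delta)\,d\pi .
\]
The affine functional $\Lambda$ is continuous by Lemma~\ref{lem:top}.

Let $(z,z')\in A\times A'$, and consider a map pushing $\mu^z$ to $\nu^{z'}$. If it sends $i(z)$ into $B$, it sends mass at most $b_2-a(z)\le\mu^z(E_z)-\delta$ from $E_z$ into $B$. If it does not, then $B$ receives mass at least $b_1-\mu^z(E_z)\ge\delta$ from outside $E_z\cup\{i(z)\}$. In both cases $H$ has conditional probability at least $\delta$. So $\Lambda\ge0$ on $\cconv\Ad(\mu,\nu)$.

On the other hand, for $(z,z')\in A\times A'$ put $\alpha=\mu^z|_{E_z}+(\nu^{z'}(B)-\mu^z(E_z))\delta_{i(z)}\le\mu^z$. The measure
\[
\alpha\otimes\nu^{z'}(\,\cdot\mid B)+(\mu^z-\alpha)\otimes\nu^{z'}(\,\cdot\mid B^c)
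\]
couples $\mu^z$ and $\nu^{z'}$ and does not charge $H$. Use it as the transition probability at time $t$ on $A\times A'$, and use product transitions everywhere else. This defines a bicausal coupling with $\Lambda=-\delta\,\mu_{1:t-1}(A)\,\nu_{1:t-1}(A')<0$.
\end{proof}

\subsection{Discussion}

The first example shows a closure that is neither trivial nor the whole of $\cplbc(\mu,\nu)$. It also shows why the masses $m_t$ are conditioned on the type.

\begin{example}
Let $N=2$. Under $\mu$, let $x_1$ be uniform on $[0,1]$ and let $x_2$ be conditionally Bernoulli with parameter $p=(1+|2x_1-1|)/5$. Then $\tau_1^\mu$ encodes $p$, the label $\ell_2^\mu$ encodes $(p,x_2)$, and $m_1^\mu=1/2$. By Theorem~\ref{thm:closureintro}, the closure of $\Bi(\mu,\mu)$ consists of all bicausal couplings with $y_1\in\{x_1,1-x_1\}$ and $y_2=x_2$.

Define $\nu$ in the same way, but with parameter $(1+y_1)/5$. Then $\tau_1^\mu$ and $\tau_1^\nu$ have the same law. However $m_1^\nu=1$, so $\Bi(\mu,\nu)$ is empty.
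\end{example}

The cost in the proof of Theorem~\ref{thm:main}(d) is tailored to the marginals and takes the value $\infty$. For marginals with heavy tails, the same phenomenon occurs for the cost that defines the adapted Wasserstein distance.

\begin{example}\label{ex:cauchy}
Let $G$ be standard Gaussian and let $C$ be an independent Cauchy variable. Let $\mu$ and $\nu$ be the laws of $(|G|,|G|C)$ and $(G,|G|C)$. Both are absolutely continuous on $\R^2$. For $c(x,y)=|x-y|^p$ with $p\ge1$, the joint law of these two vectors is bicausal and shows that $K(c)<\infty$.

For positive $a\ne b$, every coupling of the laws of $aC$ and $bC$ has infinite cost. Indeed, the monotone coupling is optimal and costs $|a-b|^p\,\E|C|^p=\infty$. So every bicausal coupling of finite cost satisfies $x_1=|y_1|$. Then $y_1$ is not a function of $x_1$, and hence $M(c)=\infty$.
\end{example}

\appendix
\section{Modification on null sets}

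\begin{proof}[Proof of Lemma~\ref{lem:null}]
The condition is clearly necessary. If it holds, there are maps $A_t:X_{1:t}\to Y_t$ and $B_t:Y_{1:t}\to X_t$ with $y_t=A_t(x_{1:t})$ and $x_t=B_t(y_{1:t})$ almost surely. Put $Z=X_{1:t-1}$, and suppose that we have constructed a biadapted bijection $R:Z\to Y_{1:t-1}$ with $y_{1:t-1}=R(x_{1:t-1})$ almost surely.

An uncountable Polish space contains uncountably many disjoint Cantor sets. So there are Cantor sets $C\subseteq X_t$ and $D\subseteq Y_t$ that are null for the laws of $x_t$ and $y_t$. The Borel set
\[
G=\{(z,v)\in Z\times X_t\mid v\notin C,\ A_t(z,v)\notin D,\ B_t(Rz,A_t(z,v))=v\}
\]
has full $\mu_{1:t}$-measure. The map $J(z,v)=(z,A_t(z,v))$ is injective on $G$, so $H=J(G)$ is Borel \cite[Corollary 15.2]{Ke95}.

We have $Z\times C\subseteq G^c$ and $Z\times D\subseteq H^c$. Borel injections $X_t\to D$ and $Y_t\to C$ therefore induce Borel injections $G^c\to H^c$ and $H^c\to G^c$ that fix $z$. The Borel Schr\"oder--Bernstein construction \cite[Theorem 15.7]{Ke95} gives a Borel bijection $G^c\to H^c$ that agrees at each point with the first injection or with the inverse of the second. In particular it fixes $z$.

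Together with $J|_G$, this yields a Borel bijection $(z,v)\mapsto(z,J^zv)$ from $Z\times X_t$ onto $Z\times Y_t$. The map $(z,v)\mapsto(Rz,J^zv)$ is biadapted and sends $x_{1:t}$ to $y_{1:t}$ almost surely. The maps obtained by this induction are consistent in $t$. They define a biadapted bijection $X\to Y$ that induces $\pi$, also when $N=\infty$.
\end{proof}

\end{document}
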